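\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Pulses and fronts in an FPU chain with competing interactions:\\ sharp NLS asymptotics, multiplicity,\\ and existence at every supercritical speed}
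\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the FPU chain with attracting first and repelling second neighbors. Hilder, de Rijk and Schneider found small fronts and, for even potentials, localized pulses in this chain at speeds slightly above the maximal phase velocity $c^*$. For a class of superquadratic potentials, which includes cubic--quartic ones of arbitrary asymmetry, we remove the restriction on the speed: symmetric fronts exist for every $c>c^*$, and so do localized pulses if the potentials are even. For general smooth potentials and $c$ near $c^*$, we show that their sign condition is necessary for waves of NLS size and that it yields infinitely many waves at each speed. We determine the primary waves up to an error of optimal order. The approximation contains a kink of the same order as the wave. This term is missing from the earlier estimate, which fails for generic potentials.
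\end{abstract}

\section{Introduction}

We consider the Fermi--Pasta--Ulam(--Tsingou) (FPU) chain
\begin{equation}\label{FPU}
\partial_t^2q_n=\sum_{j=1}^2\big(\cW_j'(q_{n+j}-q_n)-\cW_j'(q_n-q_{n-j})\big),\qquad n\in\Z,
\end{equation}
with smooth potentials $\cW_j\colon\R\to\R$ such that
\[
\cW_1'(r)=5r+N_1(r),\qquad \cW_2'(r)=-r+N_2(r),\qquad N_j(r)=a_jr^2+b_jr^3+\cO(r^4).
\]
By a \emph{wave} we mean a solution $q_n(t)=v(n-ct)$ whose profile $v$ is smooth, is not constant, and has finite limits $v_\pm$ at $\pm\infty$. Such solutions are also called fronts. A wave is a \emph{localized pulse} if $v_+=v_-=0$, so that every particle returns to its initial position. Two waves are \emph{distinct} if they are not related by a translation and the addition of a constant.

The squared phase velocity of linear waves with wave number $k$ is
\[
\sigma(k)=5\alpha_1(k)^2-\alpha_2(k)^2=\alpha_1(k)^2(3-2\cos k),\qquad \alpha_j(k)=\frac2k\sin\frac{jk}2 .
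\]
It attains its maximum $(c^*)^2$ at two points $\pm k_0\neq0$. The critical speed $c^*\approx1.66$ exceeds the speed of sound, which is $1$.

For nearest neighbor chains, variational existence proofs go back to Friesecke and Wattis~\cite{FW} and, for prescribed speed, to Smets and Willem~\cite{SW}. For interactions of longer range, long waves of KdV type are constructed in~\cite{HML,AW}, and unimodal waves for convex potentials in~\cite{HMM}. Pankov~\cite{Pan} obtained waves of arbitrary supersonic speed with localized velocity profile $v'$ under monotonicity assumptions on the potentials. Truskinovsky and Vainchtein~\cite{TV} studied waves with $c>c^*$ for a piecewise linear force and related them formally to the Nonlinear Schr\"odinger (NLS) equation.

The closest earlier work is that of Hilder, de Rijk and Schneider~\cite{HRS}. For $(a_1,a_2,b_1,b_2)$ in an explicit open set $\mathcal P$ and $0<c-c^*\ll1$, they construct small waves of~\eqref{FPU} by center manifold reduction. For even potentials they obtain localized pulses. Their Theorem~1.1 also states that $v_\pm=\cO(\eps^2)$ and that $v$ is $\cO(\eps^2|\log\eps|)$-close to a modulated NLS soliton. Here and below
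\[
\eps=\sqrt{c^2-(c^*)^2},
\]
which differs from their parameter by the harmless factor $\sqrt{c+c^*}$. We ask whether $\mathcal P$ is optimal, what the true error is, how many waves there are, and whether the speed has to be close to $c^*$.

Put $\nu=-\frac12\sigma''(k_0)>0$ and, for $m=0,2$,
\[
\ell_m=(c^*)^2-\sigma(mk_0)>0,\qquad \beta_m=\sum_ja_j\alpha_j(k_0)^2\alpha_j(mk_0),\qquad \beta_*=\sum_jb_j\alpha_j(k_0)^4 .
\]
The stationary NLS equation associated with~\eqref{FPU} is
\begin{equation}\label{NLS}
A-\nu A''=\Gamma|A|^2A,\qquad \Gamma=3\beta_*+\frac{4\beta_0^2}{\ell_0}+\frac{2\beta_2^2}{\ell_2}.
\end{equation}
The inequality that defines $\mathcal P$ in~\cite[\S4.3]{HRS} reads $k_0^4\Gamma>0$ in this notation. For $\Gamma>0$, equation~\eqref{NLS} has the solution $A(y)=\sqrt{2/\Gamma}\,\operatorname{sech}(y/\sqrt\nu)$, and we set
\begin{equation}\label{V}
V_\theta(\xi)=\frac{2\eps}{k_0}A(\eps\xi)\sin(k_0\xi+\theta)+\eps\,\frac{4\beta_0\sqrt\nu}{\ell_0\Gamma}\tanh\frac{\eps\xi}{\sqrt\nu}.
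\end{equation}
Our first result has the same hypotheses as~\cite[Theorem~1.1]{HRS}.

\begin{theorem}\label{T1}
Let $\Gamma>0$. There are $c_0,C>0$ such that the following holds for every $c\in(c^*,c^*+c_0)$.
\begin{enumerate}
\item[(i)] For $\theta\in\{0,\pi\}$ there is a wave with odd profile $v_\theta$ satisfying
\begin{equation}\label{est}
\|v_\theta-V_\theta\|_\infty\le C\eps^2 .
\end{equation}
If the potentials are even, there are also localized pulses with even profiles that satisfy~\eqref{est} with $\theta=\pm\pi/2$. The order is optimal: if $\beta_2\ne0$, then $\|v_\theta-V_\theta\|_\infty\ge\eps^2/C$.
\item[(ii)] There are infinitely many distinct waves of speed $c$ with $\|v\|_\infty\le C\eps$. More precisely, either there is a wave satisfying~\eqref{est} for every $\theta\in\R$, and uncountably many of these are distinct, or for every integer $M\ge2$ and every $L>0$ there are a wave $v$, phases $\theta_m$ and positions $x_m$ with
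\[
\Big\|v-\sum_{m=1}^MV_{\theta_m}(\cdot-x_m)\Big\|_\infty\le CM\eps^2,\qquad x_{m+1}-x_m\ge L .
\]
\end{enumerate}
\end{theorem}

The waves in (i) satisfy $\|v'\|_2^2=\cO(\eps)$. The next theorem shows that such waves exist only if $\Gamma>0$, and that the kink in~\eqref{V} cannot be avoided by choosing another wave.

\begin{theorem}\label{T2}
For arbitrary coefficients $a_j,b_j$ there are $\delta,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\Gamma<0$, there is no wave with $c\in(c^*,c^*+\delta)$ and $\|v'\|_\infty\le\delta$. If $\Gamma\le0$, there is no sequence of waves with $c\downarrow c^*$ and $\|v'\|_2^2=\cO(\eps)$.
\item[(ii)] If $\beta_0\neq0$, every wave with $c\in(c^*,c^*+\delta)$ and $\|v'\|_\infty\le\delta$ satisfies
\[
\operatorname{sgn}(\beta_0)\,(v_+-v_-)\ge\eps/C .
\]
In particular, none of these waves is a localized pulse.
\end{enumerate}
\end{theorem}

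\begin{remark}
By (ii), the two estimates in~\cite[Theorem~1.1]{HRS} fail whenever $\beta_0\neq0$, for instance for $a_1=b_1=b_2=1$ and $a_2=0$. In~\cite[\S5.2]{HRS} the difference $v_+-v_-$ is the integral of a function of size $\eps^2$. That function has width $\eps^{-1}$, so its integral is of order $\eps$. The existence statement is not affected. Kinks accompanying an envelope are familiar from formal asymptotics~\cite{FPR} and from traveling breathers in nearest neighbor chains~\cite{IJ}.
\end{remark}

For large speeds some global assumption on the potentials is needed. Define
\[
S_ju(\xi)=\int_{\xi-j/2}^{\xi+j/2}u(s)\,ds,\qquad G_j(r)=\int_0^rN_j(s)\,ds,\qquad \cG(u)=\sum_j\int_\R G_j(S_ju)\,d\xi .
\]
We call the chain \emph{superquadratic} if $\cG$ takes a positive value on $L^2(\R)$ and, for some $p>2$,
\begin{equation}\label{S}
\cG''(u)[u,u]\ge(p-1)\,\cG'(u)[u]\qquad\text{for all }u\in L^2(\R).
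\end{equation}
Condition~\eqref{S} holds if $r^2N_j'(r)\ge(p-1)rN_j(r)$ for all $r$ and $j$. Neither a sign of $G_j$ nor monotonicity of $N_j$ is required.

\begin{theorem}\label{T3}
Let the chain be superquadratic. For every $c>c^*$ there is a wave with odd profile. If the potentials are even, then for every $c>c^*$ there is also a localized pulse, whose profile is even and decays exponentially.
\end{theorem}

\begin{corollary}\label{Cor}
Let $N_j(r)=a_jr^2+b_jr^3$, not both identically zero, and let $c>c^*$.
\begin{enumerate}
\item[(i)] If $b_1\ge0$ and $b_1+16b_2\ge0$, there is a wave of speed $c$ with odd profile, whatever $a_1,a_2$ are.
\item[(ii)] If $a_1=a_2=0$, there is a localized pulse of speed $c$ if and only if $\max\{b_1,b_1+16b_2\}>0$.
\end{enumerate}
\end{corollary}

The existence of some wave at each speed follows by standard variational arguments, in the spirit of~\cite{SW,Pan}. These give no control of $v_+-v_-$. The new point in Theorem~\ref{T3} is that the symmetry can be prescribed, and this is what produces pulses. To our knowledge, localized pulses of~\eqref{FPU} were known only for $c$ near $c^*$~\cite[Theorem~1.3]{HRS}.

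\subsection{Method and plan of the paper}

In \S\ref{s2} we formulate the problem variationally for $u=v'$. We show that for every $c>c^*$ all spatial eigenvalues are simple and non-real, and that no wave decays faster than every exponential. As a result, the interaction of a wave with its distant mirror image keeps changing sign as the distance grows.

In \S\ref{s3} we reduce the problem near $c^*$ to a function of the phase $\theta$. We work in Fourier space, as is done for water waves in~\cite{Gro}. Theorem~\ref{T1} is proved in \S\ref{s4}. The persistence of the two symmetric phases is the classical mechanism of~\cite{IP}. The idea of obtaining infinitely many solutions near a saddle-focus without checking transversality is due to Buffoni~\cite{Buf}, Buffoni and S\'er\'e~\cite{BS} and, for the Hamiltonian--Hopf bifurcation, Buffoni and Groves~\cite{BG}. Theorem~\ref{T2} is proved in \S\ref{s5}.

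In \S\ref{s6} we prove Theorem~\ref{T3} by minimizing over even or odd $u$. Compactness can fail only by splitting into two mirror images, and the oscillating interaction rules this out. This follows the concentration-compactness scheme~\cite{Lio}; see~\cite{GLN} for another use of an exponentially small attraction to obtain a strict binding inequality. Open questions are collected in \S\ref{s7}.

\section{The variational formulation}\label{s2}

Throughout, $c>c^*$. We write $\|\cdot\|_s$ for the norm of $L^s(\R)$, $\langle\cdot,\cdot\rangle$ for the scalar product of the real space $L^2(\R)$, and $\check u(\xi)=u(-\xi)$. The profile of a wave solves
\begin{equation}\label{adv}
c^2v''(\xi)=\sum_j\big(\cW_j'(v(\xi+j)-v(\xi))-\cW_j'(v(\xi)-v(\xi-j))\big).
\end{equation}
For $u=v'$ this says that $c^2u-\sum_jS_j\cW_j'(S_ju)$ is constant. Since $S_ju\to0$ at infinity and $v$ is bounded, the constant is zero and $u\to0$ at infinity. Thus
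\begin{equation}\label{eq}
\cL u=\cN(u),\qquad \cL=c^2-5S_1^2+S_2^2,\qquad \cN(u)=\sum_jS_jN_j(S_ju).
\end{equation}
In particular, $\|u\|_\infty$ is small whenever $\|v\|_\infty$ or $\|u\|_2$ is small. The operators $S_j$ and $\cL$ have the Fourier symbols $\alpha_j$ and $c^2-\sigma\ge\eps^2$. Since $S_j$ maps $L^2$ into $H^1$, the functional
\[
I(u)=\tfrac12\langle\cL u,u\rangle-\cG(u)
\]
is smooth on $L^2$, with gradient $I'(u)=\cL u-\cN(u)$. Its critical points are smooth functions by~\eqref{eq}. By Lemma~\ref{decay} below, the nonzero ones are exactly the derivatives of wave profiles.

\begin{lemma}\label{sum}
Let $u^1,\dots,u^M$ lie in a bounded subset of $L^2$. Put $g^m=I'(u^m)$, $\bar u=\sum_mu^m$ and $\cR=\sum_j\sum_{m<m'}|S_ju^m\,S_ju^{m'}|$. Then $\|I'(\bar u)-\sum_mg^m\|_s\le C\|\cR\|_s$ for $s=1,2$, and
\[
I(\bar u)=\sum_mI(u^m)-\sum_{m<m'}\langle\cL u^m,u^{m'}\rangle+\sum_{m\ne m'}\langle g^m,u^{m'}\rangle+\cO\big(\|\cR\|_{3/2}^{3/2}\big).
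\]
\end{lemma}

\begin{proof}
For bounded real numbers with $|y_1|\ge|y_2|\ge\dots$, Taylor expansion about $y_1$ gives
\begin{align*}
N_j\Big(\sum y_m\Big)&=\sum N_j(y_m)+\cO(|y_1y_2|),\\
G_j\Big(\sum y_m\Big)&=\sum G_j(y_m)+\sum_{m\ne m'}N_j(y_m)y_{m'}+\cO(|y_1|y_2^2).
\end{align*}
Now use $|y_1|y_2^2\le|y_1y_2|^{3/2}$ and $\cN(u^m)=\cL u^m-g^m$.
\end{proof}

\subsection{Spectral analysis}

The spatial eigenvalues of~\eqref{eq} are the zeros of the even entire function $D(\lambda)=c^2-\sigma(i\lambda)$. In each vertical strip we have $D(\lambda)=c^2+\cO(|\lambda|^{-2})$ at infinity, so the strip contains finitely many of them.

\begin{lemma}\label{spec}
\begin{enumerate}
\item[(i)] On $\R$ the function $\sigma$ attains its maximum $(c^*)^2>2$ at exactly two points $\pm k_0$. Moreover $0<k_0<\pi$ and $\sigma''(k_0)<0$.
\item[(ii)] For every $c>c^*$ all zeros of $D$ are simple, and none lies on $\R\cup i\R$.
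\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is essentially~\cite[Lemma~2.3]{HRS}. We have $\sigma(0)=1$, $\sigma(\pi)=20/\pi^2>2$ and $\sigma'(\pi)<0$. Since $k^2\sigma(k)$ is even and $2\pi$-periodic, the maximum points satisfy $0<|k|<\pi$. The second derivative of $k^2((c^*)^2-\sigma(k))$ is a quadratic polynomial in $\cos k$ that does not vanish at $k=0$. By Rolle's theorem, $k^2((c^*)^2-\sigma(k))$ has at most four zeros in $[0,\pi)$, counted with multiplicity. Two of them are at the origin, which proves (i).

For (ii), imaginary zeros are excluded by $c>c^*$. Real zeros are excluded by
\begin{equation}\label{series}
\sigma(i\lambda)=1-\sum_{n\ge2}\frac{2(4^n-5)}{(2n)!}\lambda^{2n-2}.
\end{equation}
Suppose that $\sigma(k)=c^2$ and $\sigma'(k)=0$ with $\im k>0$. We use Jensen's classical argument on critical points. The zeros of $\sigma$ are $2\pi n$ with $n\neq0$, and $2\pi n\pm i\eta$ with $n\in\Z$, where $\cosh\eta=3/2$ and $0<\eta<1$. As $\sigma$ is even and of exponential type, $\sigma'(k)/\sigma(k)$ is the symmetric sum of $(k-z)^{-1}$ over these zeros $z$. The real zeros contribute negative imaginary parts, while
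\[
\im\Big(\frac1{k-2\pi n-i\eta}+\frac1{k-2\pi n+i\eta}\Big)=-2\im k\,\frac{|k-2\pi n|^2-\eta^2}{|(k-2\pi n)^2+\eta^2|^2}.
\]
Hence $k=2\pi n+z$ for some $n\in\Z$ and $|z|<\eta$. We have $k^2\sigma(k)=z^2\sigma(z)$ and $|z|\le|k|$. By~\eqref{series},
\[
c^2=|\sigma(k)|\le|\sigma(z)|\le2-\sigma(i\eta)=2,
\]
which contradicts (i).
\end{proof}

\subsection{The tails of a wave}

Let $\mu_1$ be the smallest positive real part of a zero of $D$. For later use we allow a forcing term:
\begin{equation}\label{forced}
\cL u=\cN(u)+g,\qquad g\in C_c^\infty(\R).
\end{equation}

\begin{lemma}\label{decay}
Let $u$ solve~\eqref{forced}, and suppose that $u\in L^2$ or that $u$ is continuous and vanishes at infinity. Then $|u(\xi)|\le C_\rho e^{-\rho|\xi|}$ for $0<\rho<\mu_1$. The constant is uniform if $u$ ranges over a compact subset of $L^2$ and $g$ is uniformly bounded with support in a fixed interval.
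\end{lemma}

\begin{proof}
Shifting the contour in the Fourier integral shows that $\cL^{-1}-c^{-2}$ is convolution with a kernel that is $\cO(e^{-\rho'|\xi|})$ for every $\rho'<\mu_1$. So $\cL^{-1}$ and $S_j$ are bounded on $L^\infty$ with weight $\omega_n=\min\{e^{\rho|\xi|},n\}$, uniformly in $n$. The function $r=|S_1u|+|S_2u|$ is bounded and vanishes at infinity, uniformly for $u$ in a compact subset of $L^2$. Hence
\[
\|\omega_nr\|_\infty\le C+C\|\omega_nr^2\|_\infty\le C'+\tfrac12\|\omega_nr\|_\infty .
\]
Let $n\to\infty$ and use~\eqref{forced} once more.
\end{proof}

For such a solution we define the decay rate at $+\infty$ by
\[
\mu(u)=\sup\{\rho>0:e^{\rho\xi}u\in L^2\}\in[\mu_1,\infty].
\]
We write $\tilde u(\lambda)=\int e^{\lambda\xi}u(\xi)\,d\xi$. With $f=\cL u$ we then have $\tilde f=D\tilde u$ for $0\le\re\lambda<\mu(u)$. The first part of the next lemma is a standard argument for equations of mixed type, cf.~\cite{MP}. The second part removes the alternative of superexponential decay.

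\begin{lemma}\label{tail}
Let $u\in L^2$ solve~\eqref{forced}, and put $f=\cL u$ and $\mu=\mu(u)$.
\begin{enumerate}
\item[(i)] We have $e^{\rho\xi}f\in L^1\cap L^\infty$ for $0\le\rho<2\mu$. If $\mu<\infty$, then $\tilde f(\lambda)\ne0$ for some zero $\lambda$ of $D$ with $\re\lambda=\mu$.
\item[(ii)] If $g=0$ and $u\ne0$, then $\mu<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_j=S_ju$, $n_j=N_j(r_j)$ and $r=|r_1|+|r_2|$.

(i) For $0\le\rho<\mu$ we have $e^{\rho\xi}r\in L^2\cap L^\infty$. Since $|n_j|\le Cr^2$, the first claim follows. Suppose that the second fails. The zeros of $D$ are simple, so $\tilde f/D$ is then holomorphic on a strip $0\le\re\lambda\le\rho$ with $\rho>\mu$, and its $L^2$-norms on vertical lines are bounded there. The Paley--Wiener theorem gives $e^{\rho\xi}u\in L^2$, a contradiction.

(ii) Suppose that $\mu=\infty$. Then all transforms are holomorphic in the right half-plane, and
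\begin{equation}\label{div}
D(\lambda)\tilde r_l(\lambda)=\sum_j\alpha_l(i\lambda)\alpha_j(i\lambda)\tilde n_j(\lambda),\qquad l=1,2.
\end{equation}
Fix $0<\delta<\min\{1,\mu_1/2\}$ and put $t=e^{2\lambda}/\lambda^2$. As $\re\lambda\to\infty$, uniformly in $\im\lambda$ and $|z|\le\delta$,
\[
D(\lambda+z)=c^2+t\,(e^{2z}+o(1)),\qquad |(\alpha_l\alpha_j)(i(\lambda+z))|\le C|t|.
\]
The map $z\mapsto e^{2z}$ sends the circles $|z|=\delta$ and $|z|=\delta/2$ to disjoint compact sets. The point $-c^2/t$ therefore has distance at least $(1+|t|^{-1})/C$ from one of these sets. On the corresponding circle $|D(\lambda+z)|\ge(1+|t|)/C$, provided $\re\lambda$ is large. By~\eqref{div} and the mean value property,
\[
|\tilde r_l(\lambda)|\le C\sum_j\int_{|z|\in\{\delta/2,\delta\}}|\tilde n_j(\lambda+z)|\,|dz| .
\]
We take the $L^2$-norm over the line $\re\lambda=\rho$. Plancherel's theorem and Lemma~\ref{decay} give
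\[
\|e^{\rho\xi}r\|_2\le C\|e^{\rho\xi+\delta|\xi|}r^2\|_2\le C_1\|e^{\rho\xi-\delta|\xi|}r\|_2
\]
for all large $\rho$, with $C_1$ independent of $\rho$. Choose $\xi_0>0$ with $C_1e^{-\delta\xi_0}\le\frac12$. Absorbing the contribution of $\xi>\xi_0$, we get $\|e^{\rho\xi}r\|_2\le2C_1e^{\rho\xi_0}\|r\|_2$. Letting $\rho\to\infty$ shows that $r=0$ on $(\xi_0,\infty)$.

By~\eqref{eq}, $u$ vanishes on a half-line. So a primitive $v$ equals $v_+$ on a maximal half-line $[\xi_1,\infty)$, and $\xi_1>-\infty$ because $u\ne0$. For $\xi\in[\xi_1+1,\xi_1+2]$, equation~\eqref{adv} reduces to $\cW_2'(v_+-v(\xi-2))=0$. The origin is an isolated zero of $\cW_2'$ and $v$ is continuous. Hence $v=v_+$ on $[\xi_1-1,\xi_1]$, contradicting maximality.
\end{proof}

Finally, let $u_1,u_2\in L^2$ solve equations of the form~\eqref{forced}, and put $f_l=\cL u_l$. The convolution $f_1*u_2$ has the transform $\tilde f_1\tilde f_2/D$. Suppose that $0<\rho<2\min_l\mu(u_l)$ and that $D$ has no zero on $\re\lambda=\rho$. The transform is integrable on this line, because both $\tilde f_l$ are square integrable there. Moving the contour of the inversion integral gives
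\begin{equation}\label{inter}
(f_1*u_2)(L)=-\sum_{\substack{D(\lambda)=0\\0<\re\lambda<\rho}}\frac{\tilde f_1(\lambda)\tilde f_2(\lambda)}{D'(\lambda)}\,e^{-\lambda L}+\cO(e^{-\rho L}).
\end{equation}

\section{The reduction near the critical speed}\label{s3}

In this section $\Gamma>0$ and $\eps$ is small. Constants do not depend on $\eps$ or $\theta$. By Lemma~\ref{spec}(i),
\begin{equation}\label{symb}
C^{-1}\le\frac{c^2-\sigma(k)}{\eps^2+\min\{1,(|k|-k_0)^2\}}\le C,\qquad k\in\R .
\end{equation}
Let $\cX$ be $L^2$ with the norm $\|w\|_\cX^2=\eps^{-3}\langle\cL w,w\rangle$. Let $P_m$ be the Fourier projection onto $|k-mk_0|<k_0/4$, and put $P=P_1+P_{-1}$. From~\eqref{symb} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{norms}
\eps^{-1/2}\|w\|_2+\eps^{-3/2}\|(1-P)w\|_2+\eps^{-1}\int\frac{|\hat w(k)|}{1+|k|}\,dk+\eps^{-1}\|S_jw\|_\infty\le C\|w\|_\cX .
\end{equation}

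\begin{lemma}\label{third}
The third derivative of $\eps^{-3}I$ is bounded on bounded subsets of $\cX$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
We must bound $\eps^{-3}\int N_j''(S_ju)\,S_jw^1S_jw^2S_jw^3$ for unit vectors $w^l\in\cX$. By~\eqref{norms}, $N_j''(S_ju)=2a_j+\cO(\eps)$, and the term $\cO(\eps)$ contributes $\cO(1)$. In the constant term, the integral of $S_jPw^1\,S_jPw^2\,S_jPw^3$ vanishes, because the three frequencies cannot add up to zero. Each remaining product contains a factor $S_j(1-P)w^l$, so its integral is $\cO(\eps^{3/2}\eps^{1/2}\eps)$.
\end{proof}

\subsection{The approximate solution}

Let $Z=L^2(\R,\R)\times H^1(\R,\C)\times L^2(\R,\C)$, regarded as a real Hilbert space. For $\mathbf w=(w_0,w_1,w_2)\in Z$ and $E=e^{i(k_0\xi+\theta)}$ we put
\begin{align*}
\|\mathbf w\|_Z^2&=\int\big(\ell_0w_0^2+2|w_1|^2+2\nu|w_1'|^2+2\ell_2|w_2|^2\big)\,dy,\\
\cG_0(\mathbf w)&=\int\big(2\beta_0w_0|w_1|^2+2\beta_2\re(\overline{w_2}w_1^2)+\tfrac32\beta_*|w_1|^4\big)\,dy,\\
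\cT_\theta\mathbf w&=\eps^2w_0(\eps\xi)+\big(\eps w_1(\eps\xi)E+\eps^2w_2(\eps\xi)E^2+c.c.\big).
\end{align*}
The Euler--Lagrange equations of $I_0=\frac12\|\cdot\|_Z^2-\cG_0$ are
\begin{equation}\label{EL}
\begin{gathered}
\ell_0w_0=2\beta_0|w_1|^2,\qquad \ell_2w_2=\beta_2w_1^2,\\
w_1-\nu w_1''=2\beta_0w_0w_1+2\beta_2w_2\overline{w_1}+3\beta_*|w_1|^2w_1 .
\end{gathered}
\end{equation}
Eliminating $w_0$ and $w_2$ gives~\eqref{NLS}. So $\mathbf A=(2\beta_0A^2/\ell_0,\,A,\,\beta_2A^2/\ell_2)$ is a critical point of $I_0$. After the same elimination, the kernel of $I_0''(\mathbf A)$ is described by
\[
(1-\nu\partial_y^2-3\Gamma A^2)\re w_1=0,\qquad(1-\nu\partial_y^2-\Gamma A^2)\im w_1=0 .
\]
Wronskians are constant, so the kernel is two-dimensional and is spanned by the elements with $w_1=A'$ and $w_1=iA$.

We set $U_\theta=\cT_\theta\mathbf A$ and expand $I'(U_\theta)$ by applying Taylor's formula to $N_j$ and under the integrals $S_j$. We use $c^2-\sigma(k_0+s)=\eps^2+\nu s^2+\cO(s^3)$. The terms of order $\eps^2E^0$, $\eps^2E^{\pm2}$ and $\eps^3E^{\pm1}$ cancel by the three equations~\eqref{EL}. What remains is
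\[
I'(U_\theta)=\eps^3\sum_{m\in\{0,\pm2,\pm3\}}R_m(\eps\xi)E^m+\cO\big(\eps^4e^{-\eps|\xi|/\sqrt\nu}\big)
\]
with fixed Schwartz functions $R_m$. Thus $\|I'(U_\theta)\|_2\le C\eps^{5/2}$ and $\|PI'(U_\theta)\|_2\le C\eps^{7/2}$. The expansion and~\eqref{norms} yield
\begin{equation}\label{res}
\|\eps^{-3}I'(U_\theta)\|_{\cX^*}\le C\eps,\qquad\|I'(U_\theta)\|_1\le C\eps^2 .
\end{equation}

\subsection{The linearized problem}

Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi\not\equiv0$. Put
\[
\psi_\theta(\xi)=\chi(\eps\xi)\big(\sin(k_0\xi+\theta),\ \eps\xi\cos(k_0\xi+\theta)\big),\qquad Y_\theta=\{w\in\cX:\langle w,\psi_\theta\rangle=0\in\R^2\},
\]
and
\[
\Lambda(w_1)=\Big(-\int\chi\im w_1\,dy,\ \int y\chi\re w_1\,dy\Big).
\]
The vectors $\Lambda(iA)$ and $\Lambda(A')$ are linearly independent, since $\int\chi A>0>\int y\chi A'$.

\begin{lemma}\label{lin}
For small $\eps$, the form $\eps^{-3}I''(U_\theta)$ defines an isomorphism $Y_\theta\to Y_\theta^*$ with uniformly bounded inverse.
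\end{lemma}

\begin{proof}
To $w\in\cX$ we associate its envelope $\mathbf w\in Z$ by
\[
P_1w=\eps w_1(\eps\xi)E,\qquad P_mw=\eps^2w_m(\eps\xi)E^m\quad(m=0,2).
\]
By~\eqref{symb}, $\|\mathbf w\|_Z\le C\|w\|_\cX$. We first show that, as $\eps\to0$ and uniformly for $\|w\|_\cX,\|\phi\|_\cX\le1$,
\begin{equation}\label{hess}
\eps^{-3}\cG''(U_\theta)[w,\phi]=\cG_0''(\mathbf A)[\mathbf w,\boldsymbol\phi]+o(1),\qquad\langle w,\psi_\theta\rangle=\Lambda(w_1)+o(1).
\end{equation}
The second relation follows from the rapid decay of $\hat\chi$. The left side of the first equals $\eps^{-3}\sum_j\int N_j'(S_jU_\theta)S_jw\,S_j\phi$, where
\[
N_j'(S_jU_\theta)=2\eps a_j\alpha_j(k_0)A(\eps\xi)(E+\overline E)+\eps^2\sum_{|m|\le2}h_{jm}(\eps\xi)E^m+\cO(\eps^3).
\]
The $h_{jm}$ are Schwartz functions. With $\mathbf A=(A_0,A,A_2)$ they satisfy
\[
\sum_j\alpha_j(k_0)^2h_{j0}=2\beta_0A_0+6\beta_*A^2,\qquad\sum_j\alpha_j(k_0)^2h_{j,\pm2}=2\beta_2A_2+3\beta_*A^2 .
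\]
We truncate the Fourier transforms of $A$ and $h_{jm}$ to $[-\eps^{-1/2},\eps^{-1/2}]$, at a cost smaller than any power of $\eps$. We then split $w$ and $\phi$ by means of $P$. The coefficient of order $\eps$ integrates to zero against $S_jPw\,S_jP\phi$. By~\eqref{norms}, all other terms are $\cO(\eps)$ except for two kinds: the coefficient of order $\eps$ with one factor $P$ and one factor $1-P$, and the coefficient of order $\eps^2$ with two factors $P$.

In these terms we truncate $w_1$ and $\phi_1$ in the same way. This costs $\cO(\eps^{1/2})$, since they are bounded in $H^1$. Now only frequencies within $\cO(\eps^{1/2})$ of $0$, $\pm k_0$ and $\pm2k_0$ contribute. We may therefore replace $S_j$ by $\alpha_j(mk_0)$ on the $m$-th harmonic, and only products in which the powers of $E$ cancel have nonzero integral. The result is
\begin{align*}
\re\int\big(&4\beta_0A(w_1\phi_0+\phi_1w_0)+4\beta_2A(w_1\overline{\phi_2}+\phi_1\overline{w_2})\\
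&+(4\beta_0A_0+12\beta_*A^2)w_1\overline{\phi_1}+(4\beta_2A_2+6\beta_*A^2)w_1\phi_1\big)\,dy,
\end{align*}
which is $\cG_0''(\mathbf A)[\mathbf w,\boldsymbol\phi]$. This proves~\eqref{hess}. The form $\cG_0''(\mathbf A)$ is compact on $Z$, by Rellich's theorem and the decay of $A$.

Suppose that the lemma fails. Since $I''(U_\theta)$ is symmetric, there are sequences $\eps\to0$, $\theta$, $w\in Y_\theta$ and $\tau\in\R^2$ with
\[
\|w\|_\cX=1,\qquad\|\eps^{-3}I''(U_\theta)w-\tau\cdot\psi_\theta\|_{\cX^*}\to0 .
\]
We may assume that $\mathbf w\rightharpoonup\mathbf w^*$ in $Z$. Test with $\phi=\cT_\theta\boldsymbol\phi$, where $\boldsymbol\phi\in Z$ is fixed and has compactly supported Fourier transform. Then $\phi$ is bounded in $\cX$, its envelope is $\boldsymbol\phi$ for small $\eps$, and $\langle w,\phi\rangle_\cX\to\langle\mathbf w^*,\boldsymbol\phi\rangle_Z$. By~\eqref{hess}, $\tau$ is bounded. For a limit point $\tau^*$ we obtain, by density,
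\[
I_0''(\mathbf A)[\mathbf w^*,\boldsymbol\phi]=\tau^*\cdot\Lambda(\phi_1)\quad\text{for all }\boldsymbol\phi\in Z,\qquad\Lambda(w_1^*)=0 .
\]
Taking $\boldsymbol\phi$ in the kernel of $I_0''(\mathbf A)$ gives $\tau^*=0$. So $\mathbf w^*$ lies in the kernel, and the constraint forces $\mathbf w^*=0$. By compactness and~\eqref{hess}, $\eps^{-3}I''(U_\theta)[w,w]\to1$. But this quantity tends to $0$ because $w\in Y_\theta$.
\end{proof}

\subsection{The reduced function}

For $x,\theta\in\R$ we put $h(u;x,\theta)=\langle u-U_\theta(\cdot-x),\psi_\theta(\cdot-x)\rangle\in\R^2$ and consider the system
\begin{equation}\label{LS}
I'(u)=\tau\cdot\psi_\theta(\cdot-x),\qquad h(u;x,\theta)=0
\end{equation}
for $(u,\tau)\in L^2\times\R^2$. Lemmas~\ref{third} and~\ref{lin}, estimate~\eqref{res} and the contraction principle give a solution $u=u_\theta(\cdot-x)$ with
\begin{equation}\label{close}
\|u_\theta-U_\theta\|_\cX\le C\eps .
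\end{equation}
It is unique in an $\cX$-ball of fixed radius about $U_\theta(\cdot-x)$, and the linearization of~\eqref{LS} at it is invertible. So it depends smoothly on $(x,\theta)$. By uniqueness,
\begin{equation}\label{symm}
u_{\theta+2\pi}=u_\theta,\qquad\check u_\theta=u_{-\theta},\qquad\text{and}\quad u_{\theta+\pi}=-u_\theta\ \text{ for even potentials.}
\end{equation}
We put $g_\theta=I'(u_\theta)$, which is supported in $|\xi|\le1/\eps$, and $\cE(\theta)=I(u_\theta)$.

\begin{lemma}\label{red}
For small $\eps$, the matrix $\partial_{(x,\theta)}h(u;x,\theta)$ is invertible at $u=u_\theta(\cdot-x)$. The map $(x,\theta)\mapsto u_\theta(\cdot-x)$ is an immersion, and $\cE'(\theta)=0$ implies $g_\theta=0$.
\end{lemma}

\begin{proof}
We use the derivatives $\partial_\theta$ and $\eps^{-1}(\partial_x+k_0\partial_\theta)$, the second of which acts only on the slowly varying factors. Both map $\psi_\theta(\cdot-x)$ to a function of $L^2$-norm $\cO(\eps^{-1/2})$, while $\|u_\theta-U_\theta\|_2=\cO(\eps^{3/2})$. So they map $h$ to $-\Lambda(iA)+o(1)$ and $\Lambda(A')+o(1)$, which are linearly independent.

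Differentiating the constraint in~\eqref{LS} gives $\langle\partial_{(x,\theta)}u,\psi_\theta(\cdot-x)\rangle=-\partial_{(x,\theta)}h$. This proves the second claim. It also gives $(0,\cE'(\theta))=\partial_{(x,\theta)}I(u)=-\tau\cdot\partial_{(x,\theta)}h$, which proves the third.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s4}

\subsection{Symmetric waves and the NLS estimate}

For $\theta\in\{0,\pi\}$ the function $u_\theta$ is even by~\eqref{symm}, and hence so is $g_\theta$. Both components of $\psi_\theta$ are odd, so $g_\theta=0$. For even potentials and $\theta=\pm\pi/2$, the functions $u_\theta$ and $g_\theta$ are odd and $\psi_\theta$ is even. Again $g_\theta=0$.

Now let $\theta$ be any phase with $g_\theta=0$, and put $w=u_\theta-U_\theta$. Let $\Pi_0$ be a Fourier multiplier with an even symbol in $C_c^\infty(-k_0/4,k_0/4)$ that equals $1$ near $0$. By~\eqref{norms} and~\eqref{close}, $(1-\Pi_0)w$ has a primitive of size $\cO(\eps^2)$. For the low frequencies we use the equation:
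\[
\Pi_0w=\Pi_0\cL^{-1}\big(\cN(u_\theta)-\cN(U_\theta)-I'(U_\theta)\big).
\]
The kernel of $\Pi_0\cL^{-1}$ is bounded in $L^1$ uniformly in $\eps$. By~\eqref{res},
\[
\|\Pi_0w\|_1\le C(\|u_\theta\|_2+\|U_\theta\|_2)\|w\|_2+C\eps^2\le C\eps^2 .
\]
Finally,
\begin{equation}\label{diff}
U_\theta-V_\theta'=-\frac{2\eps^2}{k_0}A'(\eps\xi)\sin(k_0\xi+\theta)+\frac{2\beta_2\eps^2}{\ell_2}A(\eps\xi)^2\cos(2k_0\xi+2\theta),
\end{equation}
and one integration by parts shows that this has a primitive of size $\cO(\eps^2)$. Hence $v_\theta(\xi)=V_\theta(0)+\int_0^\xi u_\theta$ satisfies~\eqref{est}. For $\theta\in\{0,\pi\}$ this profile is odd. For even potentials and $\theta=\pm\pi/2$ it is even. Since then $\beta_0=0$, its common limit at $\pm\infty$ is $\cO(\eps^2)$, and subtracting this limit gives a localized pulse.

For the lower bound let $\zeta=\eps\chi(\eps\xi)\cos(2k_0\xi+2\theta)$. Then $\|\zeta'\|_1\le C$ and $\|\zeta\|_2\le C\eps^{1/2}$, while $\|P\zeta\|_2$ is smaller than any power of $\eps$. By~\eqref{norms} and~\eqref{close}, $\langle w,\zeta\rangle=\cO(\eps^3)$. So~\eqref{diff} gives
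\[
-\int(v_\theta-V_\theta)\zeta'\,d\xi=\eps^2\frac{\beta_2}{\ell_2}\int\chi A^2\,dy+\cO(\eps^3).
\]
This completes the proof of part (i).

\subsection{Infinitely many waves}

Suppose first that $\cE$ is constant. By Lemma~\ref{red}, every $u_\theta$ gives a wave, and this wave satisfies~\eqref{est}. If $\theta_n\to\theta$ and $u_{\theta_n}=u_\theta(\cdot-x_n)$, then $x_n\to0$. By local injectivity of the immersion, $\theta_n=\theta$ for large $n$. So each wave corresponds to a discrete set of phases, and uncountably many of the waves are distinct. This is the first alternative in (ii).

From now on $\cE$ is not constant. Choose $\rho_0>0$ such that, for $c=c^*$, the double zeros $\pm ik_0$ are the only zeros of $D$ in $|\re\lambda|\le\rho_0$. By Rouch\'e's theorem and Lemma~\ref{spec}(ii), for small $\eps$ this strip contains exactly four zeros $\pm\lambda_1,\pm\overline{\lambda_1}$, where $\lambda_1=\mu_1+ik_1$, $k_1>0$ and $2\mu_1<\rho_0$. Moreover $|D|\ge1/C$ on the line $\re\lambda=\rho_0$. Put $f_\theta=\cL u_\theta$.

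\begin{lemma}\label{noflip}
For small $\eps$ and all $\theta$ we have $\tilde f_\theta(\lambda_1)\ne0$.
\end{lemma}

\begin{proof}
Otherwise $\mu(u_\theta)>\rho_0$ by Lemma~\ref{tail}(i). We have $\|S_ju_\theta\|_\infty\le C\eps$ and $\|g_\theta\|_2\le C$. Plancherel's theorem and the support of $g_\theta$ give
\[
\|e^{\rho_0\xi}u_\theta\|_2\le C\|e^{\rho_0\xi}f_\theta\|_2\le C\eps\|e^{\rho_0\xi}u_\theta\|_2+Ce^{\rho_0/\eps}.
\]
So the norm of $u_\theta$ in $L^2(2/\eps,\infty)$ is $\cO(e^{-\rho_0/\eps})$. By~\eqref{close} and the form of $U_\theta$, this norm is at least $\eps^{1/2}/C$, a contradiction.
\end{proof}

We now fix $\eps$ and $M\ge2$. In the rest of this section, constants in $\cO$-terms may depend on both. Let $\mathbf p=(x_m,\theta_m)_{m=1}^M$ and $L_m=x_{m+1}-x_m$, and suppose that $L=\min_mL_m$ is large. We use the notation of Lemma~\ref{sum} with $u^m=u_{\theta_m}(\cdot-x_m)$, and we put $\psi^m=\psi_{\theta_m}(\cdot-x_m)$ and $\rho=\frac56\mu_1$. By Lemma~\ref{decay}, $\|\cR\|_s=\cO(e^{-\rho L})$ for $1\le s\le2$.

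\emph{Step 1: gluing.} Consider the system
\begin{equation}\label{LSM}
I'(u)=\sum_m\tau_m\cdot\psi^m,\qquad h(u;x_m,\theta_m)=0\quad(m=1,\dots,M).
\end{equation}
It is solved up to $\cO(e^{-\rho L})$ by $\bar u$ and the multipliers from~\eqref{LS}. Up to a sign in the constraints, its linearization there is the self-adjoint operator
\[
(w,\tau)\mapsto\Big(I''(\bar u)w-\sum_m\tau_m\cdot\psi^m,\ (-\langle w,\psi^m\rangle)_m\Big)
\]
on $L^2\times\R^{2M}$. This operator is uniformly invertible for large $L$. Otherwise there would be unit vectors $(w,\tau)$ whose images tend to zero along a sequence with $L\to\infty$ and convergent phases. Weak limits of $(w(\cdot+x_m),\tau_m)$ lie in the kernel of the linearization of~\eqref{LS}, so they vanish. Then $\tau\to0$, and $S_jw(\cdot+x_m)\to0$ locally uniformly. Since $N_j'(S_j\bar u)=\cO(\sum_me^{-\rho|\xi-x_m|})$, we get $\cN'(\bar u)w\to0$ in $L^2$. Hence $\cL w\to0$, a contradiction.

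Thus~\eqref{LSM} has a locally unique solution $u(\mathbf p)=\bar u+w$ with $\|w\|_2=\cO(e^{-\rho L})$, and it is smooth in $\mathbf p$. Put $F(\mathbf p)=I(u(\mathbf p))$. As in Lemma~\ref{red},
\[
\partial_{(x_m,\theta_m)}F=-\tau_m\cdot(\partial_{(x,\theta)}h)(u(\mathbf p);x_m,\theta_m).
\]
As $L\to\infty$, the matrix on the right approaches the invertible matrix of Lemma~\ref{red}, uniformly in the phases. So for large $L$, every critical point of $F$ gives a solution of~\eqref{eq}.

\emph{Step 2: expansion of $F$.} By Taylor's formula, $F=I(\bar u)+\sum_m\langle g^m,w\rangle+\cO(e^{-2\rho L})$. Both $u(\mathbf p)$ and $u^m$ satisfy the $m$-th constraint, so $\langle g^m,u(\mathbf p)-u^m\rangle=0$. Therefore the terms $\langle g^m,w\rangle$ cancel the terms $\langle g^m,u^{m'}\rangle$ in Lemma~\ref{sum}. By~\eqref{symm},
\[
\langle\cL u^m,u^{m'}\rangle=(f_{\theta_m}*u_{-\theta_{m'}})(x_{m'}-x_m).
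\]
We apply~\eqref{inter} on the line $\re\lambda=\frac32\mu_1$ and obtain
\begin{equation}\label{Fexp}
F(\mathbf p)=\sum_{m=1}^M\cE(\theta_m)-\sum_{m=1}^{M-1}\re\big(z(\theta_m,\theta_{m+1})e^{-\lambda_1L_m}\big)+\cO(e^{-5\mu_1L/4}),
\end{equation}
where $z(\theta,\theta')=-2\tilde f_\theta(\lambda_1)\tilde f_{-\theta'}(\lambda_1)/D'(\lambda_1)$. The uniform bound in Lemma~\ref{decay} shows that the error is uniform in the phases and that $z$ is continuous. By Lemma~\ref{noflip}, $z$ has no zeros.

\emph{Step 3: minimization.} Let $\Theta$ be a closed interval of length $2\pi$ whose endpoints are maximum points of $\cE$. Choose a continuous argument of $z$ on $\Theta^2$. For large integers $n$, we minimize $F$ over the compact set
\[
x_1=0,\qquad\theta_m\in\Theta,\qquad\varphi_m:=k_1L_m-\arg z(\theta_m,\theta_{m+1})-2\pi n\in[-\tfrac\pi2,\tfrac\pi2].
\]
On this set $L_m=2\pi n/k_1+\cO(1)$, and the $m$-th interaction term in~\eqref{Fexp} is $-|z|e^{-\mu_1L_m}\cos\varphi_m$. Along a subsequence, the minimizing phases converge to minimum points $\theta_m^*$ of $\cE$. These lie in the interior of $\Theta$, because $\cE$ is not constant. Also $\varphi_m\ne\pm\pi/2$ at a minimizer for large $n$. Indeed, changing such a $\varphi_m$ to $0$, with the other coordinates fixed, would lower the explicit terms by a fixed multiple of $e^{-2\pi n\mu_1/k_1}$, and this exceeds the error. Since $F$ is invariant under common translations, the minimizers are critical points of $F$.

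We have found solutions $u^{(n)}$ of~\eqref{eq} and positions $x_m^{(n)}$ with diverging distances such that
\[
w^{(n)}=u^{(n)}-\sum_mu_{\theta_m^*}(\cdot-x_m^{(n)})\to0\quad\text{in }L^2 .
\]
In particular, infinitely many of the corresponding waves are distinct. Since $g_{\theta_m^*}=0$, equation~\eqref{eq} and Lemma~\ref{sum} give $\|\cL w^{(n)}\|_1=\cO(\|w^{(n)}\|_2+e^{-\rho L})$. As $\cL^{-1}$ is bounded on $L^1$, we get $w^{(n)}\to0$ in $L^1$. Integrating, and using~\eqref{est} for each $\theta_m^*$, yields the second alternative in (ii). For $M=2$ the profiles satisfy $\|v\|_\infty\le C\eps$. \qed

\section{Proof of Theorem~\ref{T2}}\label{s5}

Let $u=v'$ belong to a wave with $c\in(c^*,c^*+\delta)$ and $\|u\|_\infty\le\delta$. We first choose $\eta\in(0,k_0/8)$ small, and then $\delta$ small depending on $\eta$. In this section $o(1)$ denotes a quantity bounded by $C\eta+C_\eta\delta$, and $E=e^{ik_0\xi}$.

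Fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$. Let $\Pi$ be the multiplier with symbol $\varphi((k-k_0)/\eta)+\varphi((k+k_0)/\eta)$. Write
\[
u=u_1+u_2,\qquad u_1=\Pi u=BE+c.c.,\qquad\operatorname{supp}\hat B\subset[-\eta,\eta].
\]
Then $\|B\|_\infty\le C\delta$, and $u_2=T\cN(u)$ with $T=(1-\Pi)\cL^{-1}$. The symbol of $T-c^{-2}$ is bounded in $H^1$ by some $C_\eta$, uniformly in $c$. So $T$ has norm at most $C_\eta$ on every $L^s$. It follows that $B\neq0$ and, for $s=2,4$,
\begin{equation}\label{u2}
\|u_2\|_s=o(1)\|B\|_s,\qquad\|u_2\|_2\le C_\eta\|B\|_4^2,\qquad\|S_ju_1-\alpha_j(k_0)u_1\|_s\le C\|B'\|_s\le C\eta\|B\|_s .
\end{equation}
The last step is Bernstein's inequality.

Put $Q=\sum_ja_jS_j\big((S_ju_1)^2\big)$. Its spectrum lies within $2\eta$ of $\{0,\pm2k_0\}$, so $\langle Q,u_1\rangle=0$. Near $\pm mk_0$, $m=0,2$, the symbol of $T$ equals $\ell_m^{-1}+o(1)$ on this spectrum. By~\eqref{u2}, with errors measured in $L^2$,
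\[
Q=2\beta_0|B|^2+(\beta_2B^2E^2+c.c.)+o(1)\|B\|_4^2,\qquad u_2=TQ+o(1)\|B\|_4^2 .
\]
We test~\eqref{eq} with $u_1$. The term quadratic in $u_2$ is at most $C\delta\|u_2\|_2^2$, and the remainders $\cO(r^4)$ of $N_j$ contribute $\cO(\delta\|B\|_4^4)$. Therefore
\[
\langle\cL u,\Pi u\rangle=2\langle Q,u_2\rangle+\sum_jb_j\|S_ju_1\|_4^4+o(1)\|B\|_4^4=(2\Gamma+o(1))\|B\|_4^4 .
\]
On the other hand, $0\le\Pi\le1$ and~\eqref{symb} give
\[
\langle\cL u,\Pi u\rangle\ge\langle\cL u_1,u_1\rangle\ge C^{-1}\big(\eps^2\|B\|_2^2+\|B'\|_2^2\big)\ge C^{-1}\eps\|B\|_2\|B'\|_2\ge C^{-1}\eps\,\frac{\|B\|_4^4}{\|B\|_2^2},
\]
where we used $\|B\|_\infty^2\le\|B\|_2\|B'\|_2$. Hence
\begin{equation}\label{key}
\eps\le C(\Gamma+o(1))\|B\|_2^2,
\end{equation}
with $C$ independent of $\eta$. For $\Gamma<0$ this is impossible. For $\Gamma=0$ it shows that $\|u\|_2^2/\eps\to\infty$ along every sequence of waves with $c\downarrow c^*$ and $\|u\|_\infty\to0$. Since $\|u\|_2\to0$ implies $\|u\|_\infty\to0$, part (i) follows.

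For (ii) we integrate~\eqref{eq} over $\R$ and use~\eqref{u2} and $\alpha_j(0)=j$:
\[
(c^2-1)(v_+-v_-)=\sum_jj\int N_j(S_ju)\,d\xi=(2\beta_0+o(1))\|B\|_2^2 .
\]
By~\eqref{key}, $\|B\|_2^2\ge\eps/C$. \qed

\section{Proof of Theorem~\ref{T3}}\label{s6}

Fix any $c>c^*$ and let $H_\pm=\{u\in L^2:\check u=\pm u\}$. The lower sign is considered only for even potentials. In either case $I$ is invariant under $u\mapsto\pm\check u$, and $I'$ maps $H_\pm$ into itself. It suffices to find a nonzero critical point in $H_\pm$. Indeed, for $u\in H_+$ the profile $\int_0^\xi u$ is odd. For $u\in H_-$ the profile $\int_{-\infty}^\xi u$ is even, and it decays exponentially by Lemma~\ref{decay}.

\subsection{The minimization problems}

Put
\[
K(u)=\langle I'(u),u\rangle,\qquad\Psi(u)=I(u)-\tfrac1pK(u)=\big(\tfrac12-\tfrac1p\big)\langle\cL u,u\rangle+\big(\tfrac1p\cG'(u)[u]-\cG(u)\big).
\]
For $H\in\{L^2,H_+,H_-\}$ let
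\[
d(H)=\inf\{I(u):u\in H\setminus\{0\},\ K(u)=0\}.
\]
By~\eqref{S}, the last bracket in $\Psi$ is nondecreasing along rays from the origin, and hence nonnegative. So $\Psi(u)\ge\|u\|_2^2/C$, and $\Psi$ is strictly increasing along rays. If $u\ne0$, then $K(tu)>0$ for small $t>0$. Consequently,
\begin{equation}\label{Neh}
u\in H\setminus\{0\},\ K(u)\le0\quad\Longrightarrow\quad\Psi(u)\ge d(H),\ \text{ with strict inequality if }K(u)<0 .
\end{equation}
If $\cG(u)>0$, the inequality $\cG'(tu)[tu]\ge p\,\cG(tu)$ gives $\cG(tu)\ge t^p\cG(u)$ for $t\ge1$. Then $K(tu)<0$ for large $t$, so $d(L^2)<\infty$.

For $u\neq0$ with $K(u)=0$, condition~\eqref{S} gives
\begin{equation}\label{neg}
K'(u)[u]=I''(u)[u,u]\le(2-p)\langle\cL u,u\rangle<0 .
\end{equation}
So the Lagrange multiplier of a minimizer vanishes, and minimizers are critical points of $I$.

\begin{lemma}\label{cc}
The infimum $d(L^2)$ is attained. If $d(H_\pm)<2d(L^2)$, then $d(H_\pm)$ is attained.
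\end{lemma}

\begin{proof}
We use a Brezis--Lieb splitting~\cite{BL}: if $u_n\rightharpoonup w$ in $L^2$, then
\begin{equation}\label{split}
K(u_n)=K(w)+K(u_n-w)+o(1),\qquad\Psi(u_n)=\Psi(w)+\Psi(u_n-w)+o(1).
\end{equation}
This is clear for the quadratic parts. The other parts are integrals of functions $\Phi(S_ju)$ with $|\Phi(x+y)-\Phi(x)-\Phi(y)|\le C|xy|$ for bounded $x,y$. We have $\int|S_jw||S_j(u_n-w)|\to0$, because $S_j(u_n-w)$ is bounded in $L^2$ and tends to zero locally uniformly. This proves~\eqref{split}.

Let $u_n$ be a minimizing sequence for $d(H)<\infty$. It is bounded, and
\[
\eps^2\|u_n\|_2^2\le\langle\cL u_n,u_n\rangle=\cG'(u_n)[u_n]\le C\|u_n\|_2^2\max_j\|S_ju_n\|_\infty .
\]
So along a subsequence there are points $x_n$ with $u_n(\cdot+x_n)\rightharpoonup w\ne0$.

If $H=L^2$, or if $x_n$ has a bounded subsequence, we may assume that $u_n\rightharpoonup w\in H\setminus\{0\}$. If $K(w)>0$, then $K(u_n-w)<0$ for large $n$. Then~\eqref{Neh} and~\eqref{split} give $\Psi(w)\le0$, which is false. So $K(w)\le0$. Also $\Psi(w)\le d(H)$ by~\eqref{split}. By~\eqref{Neh}, $K(w)=0$ and $w$ is a minimizer.

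It remains to consider $H=H_\pm$ and $|x_n|\to\infty$. Put $y_n=u_n-w(\cdot-x_n)\mp\check w(\cdot+x_n)\in H_\pm$. Applying~\eqref{split} at $x_n$ and then at $-x_n$ gives
\[
0=2K(w)+K(y_n)+o(1),\qquad d(H_\pm)=2\Psi(w)+\Psi(y_n)+o(1).
\]
As before, $K(w)\le0$. Hence $d(H_\pm)\ge2\Psi(w)\ge2d(L^2)$, which is excluded by assumption.
\end{proof}

\subsection{A wave attracts its mirror image}

Theorem~\ref{T3} follows from Lemma~\ref{cc} and the next result.

\begin{proposition}\label{bind}
For every $c>c^*$ we have $d(H_\pm)<2d(L^2)$.
\end{proposition}

\begin{proof}
Let $u$ be a minimizer for $d(L^2)$, and put $f=\cL u$ and $\mu=\mu(u)$. By Lemma~\ref{tail}(ii), $\mu<\infty$. The function $\tilde f=D\tilde u$ vanishes at the zeros of $D$ with $0<\re\lambda<\mu$. So~\eqref{inter} gives, as $L\to\infty$,
\[
(f*u)(L)=e^{-\mu L}(J(L)+o(1)),\qquad J(L)=-\sum_{\substack{D(\lambda)=0\\\re\lambda=\mu}}\frac{\tilde f(\lambda)^2}{D'(\lambda)}\,e^{-iL\im\lambda}.
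\]
The function $J$ is a real trigonometric sum. It is nonzero by Lemma~\ref{tail}(i). It has no constant term, because $D$ has no real zeros. Thus $J$ has mean zero on $(0,\infty)$, while $J^2$ has positive mean. It follows that
\begin{equation}\label{osc}
\liminf_{L\to\infty}J(L)<0<\limsup_{L\to\infty}J(L).
\end{equation}

We apply Lemma~\ref{sum} to the critical points $u^1=u(\cdot+L/2)$ and $u^2=\pm\check u(\cdot-L/2)$. Their sum $\bar u$ lies in $H_\pm$, and $\langle\cL u^1,u^2\rangle=\pm(f*u)(L)$. For $\rho=\frac56\mu$ we have $e^{\rho\xi}S_ju\in L^2\cap L^\infty$. Since
\[
\cR(\xi)=\sum_j|S_ju(L/2+\xi)\,S_ju(L/2-\xi)|,
\]
we get $\|\cR\|_s=\cO(e^{-\rho L})$ for $1\le s\le2$. The function $\phi_L(t)=I(t\bar u)$ therefore satisfies
\[
\phi_L(1)=2d(L^2)\mp e^{-\mu L}(J(L)+o(1)),\qquad\phi_L'(1)=\cO(e^{-\rho L}).
\]
As $L\to\infty$, $\phi_L(t)$ converges to $2I(tu)$ in $C^2$ near $t=1$. By~\eqref{neg}, $\phi_L''\le-1/C$ on a fixed neighborhood of $1$. So $\phi_L$ has a critical point $t_L=1+\cO(e^{-\rho L})$, and $\phi_L(t_L)=\phi_L(1)+\cO(e^{-2\rho L})$. Since $K(t_L\bar u)=0$,
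\[
d(H_\pm)\le2d(L^2)\mp e^{-\mu L}(J(L)+o(1)).
\]
For either sign, \eqref{osc} shows that the right side is below $2d(L^2)$ for a suitable large $L$.
\end{proof}

\begin{remark}
If in addition $\Gamma>0$, the minimizers tend to zero as $c\downarrow c^*$. Indeed, the waves of Theorem~\ref{T1}(i) show that $d(H_\pm)=\cO(\eps^3)$. So the minimizers are bounded in $\cX$, and $\|v'\|_\infty=\cO(\eps)$ by~\eqref{norms} and~\eqref{eq}.
\end{remark}

\subsection{Proof of Corollary~\ref{Cor}}

Write $\cG=\cG_3+\cG_4$ as the sum of its cubic and quartic parts. With $r=S_1u$ we have $S_2u=r(\cdot+\frac12)+r(\cdot-\frac12)$. Hence
\[
4\cG_4(u)=(b_1+sb_2)\|r\|_4^4\qquad\text{for some }s=s(r)\in[0,16].
\]
The range of $S_1$ is dense in $H^1$, because the zeros of $\alpha_1$ are isolated. So we may test the sign of $\cG_3$ and $\cG_4$ with any $r\in H^1$. As $R\to\infty$, the choices $r=\chi(\xi/R)$ and $r=\chi(\xi/R)\cos\pi\xi$ give $s\to16$ and $s\to0$. Thus $\cG_4$ takes a positive value if and only if $\max\{b_1,b_1+16b_2\}>0$. Similarly, $3\cG_3/\int r^3$ tends to $a_1+8a_2$ for $r=\chi(\xi/R)$, and it equals $a_1+2a_2$ for $r=\chi(2\xi)$. So the odd functional $\cG_3$ takes a positive value unless $a_1=a_2=0$.

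In case (i) it follows that $\cG$ takes a positive value. Also $\cG''(u)[u,u]-2\cG'(u)[u]=4\cG_4(u)\ge0$, so~\eqref{S} holds with $p=3$. In case (ii), \eqref{S} holds with $p=4$, and Theorem~\ref{T3} applies if $\cG_4$ takes a positive value. Otherwise every solution $u\in L^2$ of~\eqref{eq} satisfies $\langle\cL u,u\rangle=4\cG_4(u)\le0$, so there is no wave at all. \qed

\section{Open questions}\label{s7}

We have proved that there are infinitely many waves only for $c$ near $c^*$. We expect the same for every $c>c^*$ in a superquadratic chain, since the tails oscillate throughout this range. Proposition~\ref{bind} needs only an upper bound for the action of two distant waves. The gluing in \S\ref{s4} also needs a lower bound, and this rests on Lemma~\ref{noflip}. For large waves we cannot exclude a degenerate minimizer whose slowest tail coefficients vanish.

We also do not decide which alternative in Theorem~\ref{T1}(ii) holds for a given pair of potentials. Finally, for $\Gamma=0$, Theorem~\ref{T2} leaves room for small waves with a different scaling. Their existence should depend on higher Taylor coefficients of the potentials.

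\end{document}
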